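\documentclass[prl,aps,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\tG}{\tilde\Gamma}

\begin{document}

\title{Quantum Shock Waves and Domain Walls in Colliding Fermi Superfluids:
A Derivation from the Time-Dependent Density Functional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak collision of two superfluid fermionic clouds produces dispersive quantum shock waves. We start from the time-dependent superfluid local density approximation on a spatial lattice, with an arbitrary transverse trap and a stable paired ground state, and assume no hydrodynamic reduction. For a collision velocity $u=\ep^2$, and throughout the time scale $\ep^{-3}$ on which the fronts steepen and oscillate, the full density matrix follows two Korteweg--de Vries waves with an error $O(\ep^{5/2})$. This fixes the edge speeds, amplitude and orientation of the shock in terms of ground-state properties. The energy lost to other excitations is at most of order $u$ times the heat that a viscous shock would release. These shocks create no domain walls. Walls are forced by the relative phase of independent clouds: in a collision of any strength, and at any time, some relative phase gives a wall.
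\end{abstract}

\maketitle

A compression wave in a classical gas steepens until viscosity holds it at a fixed width. In a Bose condensate dispersion stops the steepening, and the front opens into an expanding train of ripples, a quantum shock wave (QSW) \cite{Dutton,Hoefer06,Schuettelkopf}. The theory of such fronts goes back to the solution of the step problem for the Korteweg--de Vries (KdV) equation by Gurevich and Pitaevskii \cite{GP}. For bosons the KdV equation has been derived from the Gross--Pitaevskii equation with error estimates \cite{CR,BGSS}. A Fermi superfluid is harder. Its state involves infinitely many quasiparticle wave functions, and besides sound it has a continuum of broken pairs, into which a steep front could lose energy.

Shock waves in the unitary Fermi gas (UFG) were observed by Joseph \emph{et al.} \cite{Joseph}, who fitted them with an adjustable viscosity. Bulgac, Luo and Roche \cite{BLR} simulated the collision without viscosity in the time-dependent superfluid local density approximation (TDSLDA) \cite{Bulgac13}. They found QSWs followed by slower domain walls (DWs), across which the order parameter changes sign. That evidence is numerical. The analytic theories that followed replace the fermions by a fluid with a postulated gradient term \cite{Ancilotto,LH,Hoefer14}. Weak fronts in such a fluid obey \cite{KA}
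\begin{equation}
\partial_\tau A+bA\,\partial_\xi A=\lambda\,\partial_\xi^3A+\eta\,\partial_\xi^2A ,
\label{kdv}
\end{equation}
with $\lambda$ and $\eta$ as inputs. These inputs decide the outcome: $\eta$ determines whether the shock is viscous or dispersive, and the sign of $\lambda$ determines its orientation \cite{Hoefer14,VanLoon}. Moreover, the usual gradient term does not reproduce the phonon curvature of the fermionic theory \cite{FS}. The Gross--Pitaevskii equation is known to emerge for dilute, tightly bound pairs \cite{HS}, but we know of no derivation of a shock wave from the fermionic equations when the pairs overlap.

Here we give such a derivation. We prove that weak collisions in the TDSLDA obey Eq.~(\ref{kdv}) with $\eta=0$, for an arbitrary number of nonlinear time scales. The coefficient $b$ follows from the ground-state energy, and $\lambda$ is the curvature of the microscopic phonon branch in the trap. No small parameter is required in the interaction. We also prove that DWs have a separate origin. They are absent from weak shocks, and they cannot be avoided for all relative phases of two independent clouds.

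We work on a spatial lattice and set $\hbar$, the atomic mass and the lattice spacing to one. The sites are ${\bf r}=(x,s)$, where $x\in\mathbb Z$ runs along the collision axis and $s$ labels the finitely many sites of a cross section. The one-body Hamiltonian $h=h_\parallel+h_\perp$ is real and symmetric. Here $h_\parallel$ is a finite-difference kinetic energy of any order, and $h_\perp$ contains the transverse kinetic energy, an arbitrary trap and the chemical potential. The quasiparticle wave functions are collected in a projector $\Gamma$, with
\begin{equation}
\Gamma=\begin{pmatrix}\varrho&\varkappa\\ \varkappa^\dagger&1-\varrho^T\end{pmatrix},\qquad
\varkappa^T=\varkappa,\qquad n=2\varrho({\bf r},{\bf r}),\qquad \nu=\varkappa({\bf r},{\bf r}).
\end{equation}
The energy and the equation of motion are
\begin{equation}
E=2\Tr h\varrho+\sum_{\bf r}F(n,|\nu|^2),\qquad
i\dot\Gamma=[H,\Gamma],\qquad
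H=\begin{pmatrix}h+U&\Delta\\ \Delta^*&-h-U\end{pmatrix},
\label{td}
\end{equation}
where $U=\partial F/\partial n$ and $\Delta=\nu\,\partial F/\partial|\nu|^2$. The functional of Ref.~\cite{BLR} corresponds to $F=\frac3{10}\beta(3\pi^2)^{2/3}n^{5/3}+g(n)|\nu|^2$, with $g(n)$ the regularized pairing coupling and the effective mass absorbed in $h$. We only need $F$ to be analytic near the ground-state densities. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the trace, Hilbert--Schmidt and operator norms, and regard sequences as diagonal operators.

Let $\Gamma_0$ be a ground state that is uniform along $x$. It projects on the negative energies of its own Hamiltonian $H_0$, and we take $\Delta_0(s)>0$. The quasiparticle energies are the singular values of $h+U_0+i\Delta_0$, so they are at least $\min\Delta_0$, and $\Gamma_0$ decays exponentially in $x-x'$. For a general state define the line density $N_x=\sum_sn(x,s)$ and the order parameter $\Psi_x=\sum_s\nu_0(s)\nu(x,s)$. We remove the phase by writing
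\[
\Gamma=e^{i\phi\sigma_3}\,\tG\,e^{-i\phi\sigma_3},\qquad 2\phi_x=\arg\Psi_x,\qquad v_x=\phi_{x+1}-\phi_x .
\]
The energy depends only on $\tG$ and the superfluid velocity $v$. Our one hypothesis is that the ground state is strictly stable, in the sense that the second variation of $E$ obeys
\begin{equation}
E^{(2)}\ge c_0\big(\|\delta\tG\|_2^2+\|v\|_2^2\big),\qquad c_0>0 .
\label{stab}
\end{equation}
Any energy minimum has $E^{(2)}\ge0$, so Eq.~(\ref{stab}) only excludes soft modes other than sound. We verify it below for the Bogoliubov--de Gennes (BdG) functional at any coupling and in any trap.

As the proof will show, each small $w=(N-N_0,v)$ determines a uniformly flowing stationary state $\tG_w(x-x')$. Let $\mathcal E(N,v)$ be its energy per unit length, and put $K(N)=\mathcal E_{NN}(N,0)$ and $D(N)=\mathcal E_{vv}(N,0)$. The sound speed $c$, the nonlinearity $b$ and the dispersion $\lambda$ are defined by
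\begin{equation}
c^2=KD,\qquad b=\frac32D'+\frac{DK'}{2K},\qquad \omega(q)=cq+\lambda q^3+O(q^5),
\label{coef}
\end{equation}
at $N=N_0$. Here $\omega(q)$ is the phonon branch of the linearized Eq.~(\ref{td}).

Let $A_\pm(\xi,\tau)$ be two solutions of Eq.~(\ref{kdv}) with $\eta=0$ for $0\le\tau\le\tau_*$. We require that $A_\pm(-\infty,\tau)=0$ and that $\partial_\xi A_\pm$ be Schwartz functions, uniformly in $\tau$. The limits at $+\infty$ are arbitrary. For $\lambda\neq0$, all initial profiles of this kind give such solutions for every $\tau_*$ \cite{ET}. Define
\begin{equation}
a_\pm=\ep^2A_\pm\big(\ep(\pm x-ct),\ep^3t\big),\qquad
\bar N=N_0+\frac Dc(a_++a_-),\qquad \bar v=a_+-a_- .
\label{prof}
\end{equation}
The local equilibrium kernel $\tG^{\rm le}(x,x')$ is $\tG_w(x-x')$, with $w=(\bar N-N_0,\bar v)$ evaluated at $(x+x')/2$. The distance of the actual state from it is
\[
{\rm dist}(t)=\|\tG-\tG^{\rm le}\|_2+\|v-\bar v\|_2 .
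\]

\emph{Theorem 1.} Assume Eq.~(\ref{stab}). For any such $A_\pm$ and $\tau_*$, and any $C_0$, there are $C$ and $\ep_0>0$ with the following property. If $\ep<\ep_0$ and ${\rm dist}(0)\le C_0\ep^{5/2}$, then the solution of Eq.~(\ref{td}) satisfies
\[
{\rm dist}(t)\le C\ep^{5/2}\qquad\text{for }0\le t\le\tau_*\ep^{-3}.
\]
In particular, $N_x$ and $v_x$ agree with Eq.~(\ref{prof}) to $O(\ep^{5/2})$ at every site.

The proof combines the long-wave ansatz familiar from anharmonic chains \cite{SW} with the relative energy method of Dafermos \cite{Dafermos}. The new step is a choice of coordinates in which this method controls the whole pair-breaking continuum for times of order $\ep^{-3}$. Constants $C$ below do not depend on $\ep$.

\emph{(i) Coordinates.} Let $P$ keep the blocks of an operator that are off-diagonal with respect to $\Gamma_0$. The projectors near $\Gamma_0$ are
\[
\tG=\Gamma_0+o+\Theta(o),\qquad \Theta(o)=\tfrac12\,{\rm sgn}H_0\,\big(1-\sqrt{1-4o^2}\,\big),
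\]
where $o=Po$ is Hermitian and $\sigma_2o^*\sigma_2=-o$. Let $\ell a=(\ell_1a,\ell_2a)$ be the changes of $N_x$ and ${\rm Im}\,\Psi_x$ caused by adding $a$ to the density matrix. For a real sequence $\chi_x$ and $\Sigma=\sum_s\nu_0^2>0$,
\[
\ell\,i[\chi\nu_0\sigma_2,\Gamma_0]=(4\Sigma\chi,0),\qquad
\ell\,i[\chi\sigma_3,\Gamma_0]=(0,2\Sigma\chi).
\]
These formulas give a right inverse $\ell^+$ of $\ell$, and hence a projection $\Pi=(1-\ell^+\ell)P$. Our coordinates are
\[
y=(w,z),\qquad w=(N-N_0,v),\qquad z=\Pi(\tG-\Gamma_0).
\]
The state is recovered from $y$ by iterating $o=z+\ell^+[(N-N_0,0)-\ell\Theta(o)]$.

Let $\tilde H=e^{-i\phi\sigma_3}He^{i\phi\sigma_3}$, which depends on $\phi$ only through $v$. Then $i\dot{\tG}=[\tilde H-\mu\sigma_3,\tG]$, where $\mu_x=-\dot\phi_x$. The requirement that $\Psi$ remain real in the state $\tG$ gives $\mu_x=(\ell_2\,i[\tilde H,\tG])_x/(2|\Psi_x|)$. Gauge invariance gives $\dot N_x=j_{x-1}-j_x$, with $j_x=\partial E/\partial v_x$ at fixed $\tG$, and by definition $\dot v_x=\mu_x-\mu_{x+1}$. We thus obtain a closed system that conserves $E$,
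\begin{equation}
\dot y=f(y),\qquad f_w=-\nabla\mathcal J(y),\qquad \mathcal J=(j,\mu),
\label{sys}
\end{equation}
where $\nabla$ stands for the two lattice differences.

The maps $f$, $\mathcal J$, $\tG(y)$ and the gradient $E'(y)$ are convergent power series for small $\|y\|_\infty$. Their terms are built from operator products, from fixed translation-invariant kernels that decay exponentially, and from taking diagonal elements. This has two consequences. First, H\"older's inequality gives, for each of these maps,
\begin{equation}
\|f^{(k)}(y)[a_1,\dots,a_k]\|_p\le C_k\prod_i\|a_i\|_{p_i},\qquad \sum_i\frac1{p_i}=\frac1p .
\label{holder}
\end{equation}
Second, they have a gradient expansion on slowly varying kernels $a(x,x')={\sf a}(X;r)$, where $X=\ep(x+x')/2$ and $r=x-x'$. Indeed, the product of two such kernels has the symbol
\[
\sum_{r'}{\sf a}(X+\ep r'/2;\,r-r')\;{\sf b}(X-\ep(r-r')/2;\,r').
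\]
This product is bounded, uniformly in $\ep$, in the norms $\sum_r(1+|r|)^k(\|{\sf a}\|_{L^\infty}+\|\partial_X{\sf a}\|_{H^k})$. For small amplitudes we may therefore apply Taylor's formula in the shifts, term by term. The leading term is the same map acting on a uniform state with $X$ frozen, and each further power of $\ep$ comes with an $X$ derivative. A remainder of order $\ep^p$ that contains a derivative has operator norm $O(\ep^p)$. Its Hilbert--Schmidt norm is $O(\ep^{p-1/2})$, because $\ep\sum_x|G(\ep x)|^2\le C\|G\|_{H^1}^2$ for any function $G$.

\emph{(ii) Uniform flows and sound.} Let $L(q)$ be the linearization $f'(0)$ at wave number $q$, acting on kernels with a small exponential weight in $r$. Both $L(q)$ and $\Pi(q)$ are analytic near $q=0$. By Eq.~(\ref{sys}), $L(0)$ maps into the $z$ sector. On that sector
\[
L(0)\zeta=-i[H_0,\zeta]-i[\delta H-\delta\mu\,\sigma_3,\Gamma_0].
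\]
The first term is invertible on off-diagonal kernels, because of the gap. The second has finite rank, and the $z$ sector has finite codimension. So $L(0)$ is Fredholm of index zero there.

If $L(0)\zeta=0$, then $\{|H_0|,\zeta\}=-P(\delta H-\delta\mu\,\sigma_3)$. Multiply by $\zeta$, take the trace per unit length and use $\ell_1\zeta=0$. The result is $2\Tr|H_0|\zeta^2+\Tr\delta H\,\zeta=0$, whose left side is $2E^{(2)}(\zeta)$. Equation (\ref{stab}) holds at each $q$ by continuity, so $\zeta=0$. Hence $L(0)$ is invertible on the $z$ sector.

The implicit function theorem now gives uniform states $Y(w)=(w,Z(w))$ with $f(Y(w))=0$. They define $\tG_w$. Since $\tilde H-\mu\sigma_3$ commutes with $\tG_w$, every local variation around $Y(w)$ obeys $dE=\sum_x(\mu\,dN_x+j\,dv_x)$. Therefore
\begin{equation}
E'_z(Y(w))=0,\qquad \mathcal J(Y(w))=(\mathcal E_v,\mathcal E_N).
\label{thermo}
\end{equation}
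Time reversal makes $\mathcal E$ even in $v$, and Eq.~(\ref{stab}) gives $K,D>0$.

Zero is an isolated, semisimple, double eigenvalue of $L(0)$, with eigenspace the range of $Y'(0)$. By Eqs.~(\ref{sys}) and (\ref{thermo}), $L(q)$ reduces on the perturbed eigenspace to
\[
-iq\begin{pmatrix}0&D\\K&0\end{pmatrix}+O(q^2).
\]
The matrix has simple eigenvalues $\pm c$, with eigenvectors $p_\pm=(D/c,\pm1)$. So $L(q)$ has two analytic branches. Their frequencies are real, because the positive form $E^{(2)}$ is conserved. They are odd in $q$, because the system is real, and opposite, by reflection symmetry. Thus
\[
L(q)e_\pm(q)=\mp i\omega(q)e_\pm(q),\qquad e_\pm(q)=\sum_{k\ge0}(iq)^ke_\pm^{(k)},\qquad e^{(0)}_\pm=Y'(0)p_\pm ,
\]
with $\omega$ as in Eq.~(\ref{coef}) and real vectors $e_\pm^{(k)}$.

\emph{(iii) An approximate solution.} At $w=W_+p_++W_-p_-$, the quadratic part of the flux $(\mathcal E_v,\mathcal E_N)$ is $Q(W_+,W_-)p_+-Q(W_-,W_+)p_-$, where
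\begin{align*}
Q(W_+,W_-)&=\frac{D'}2(W_+^2-W_-^2)+\frac{D'}4(W_+-W_-)^2+\frac{DK'}{4K}(W_++W_-)^2\\
&=\frac b2W_+^2+b_1W_+W_-+b_2W_-^2 .
\end{align*}
With $T=\ep t$ and ${\sf A}_\pm(X,T)=A_\pm(\pm X-cT,\ep^2T)$, put
\[
W_\pm={\sf A}_\pm+\ep^2B_\pm,\qquad
B_\pm=\frac{b_2}{2c}\big[{\sf A}_\mp(X\mp cT,0)^2-{\sf A}_\mp(X,T)^2\big].
\]
Substitution and the KdV equation give
\begin{equation}
\partial_TW_\pm\pm\partial_X\big[cW_\pm-\ep^2\lambda\,\partial_X^2W_\pm+\ep^2Q(W_\pm,W_\mp)\big]=\ep^2S_\pm ,
\label{bous}
\end{equation}
where $S_\pm=\pm b_1\partial_X({\sf A}_+{\sf A}_-)+O(\ep^2)$ in every $H^k$. The two fronts separate, and each ${\sf A}_\pm$ vanishes rapidly on the side that faces the other. Hence $\|S_\pm\|_{H^k}\le C(1+T)^{-2}+C\ep^2$. The function $B_\pm$ is the difference of two steps with equal limits, a distance $2cT$ apart, so $\|B_\pm\|_{H^1}\le C/\ep$.

Define the slowly varying state
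\[
y_a=Y\big(\ep^2(W_+p_++W_-p_-)\big)+\ep^2\sum_\pm\sum_{k=1}^3e_\pm^{(k)}(\ep\partial_X)^kW_\pm+\ep^5z_5 ,
\]
with $\Pi$ applied to its $z$ component and $z_5$ still to be chosen. We expand the residual ${\rm Res}=\dot y_a-f(y_a)$, first with $z_5=0$. All terms without derivatives cancel, because $f(Y(w))=0$. By the eigenvalue equation and Eq.~(\ref{bous}), the terms linear in $W$ add up to
\[
\ep^5\sum_\pm e_\pm^{(0)}\big[S_\pm\mp\partial_XQ(W_\pm,W_\mp)\big]+O(\ep^6).
\]
The other terms below order $\ep^6$ are of order $\ep^5$, and are products of one $W$ and one $\partial_XW$ with constant vector coefficients. Collect these and the $\partial_XQ$ terms into $\ep^5\mathcal B$.

The $w$ component of $Y$ is linear. The only nonlinear contributions to the $w$ component of $\mathcal B$ are therefore $\mp p_\pm\partial_XQ$ and the derivative of the quadratic part of $\mathcal J(Y)$. They cancel by Eq.~(\ref{thermo}) and the definition of $Q$. So $\mathcal B$ lies in the $z$ sector, and the choice $z_5=L(0)^{-1}\mathcal B$ removes it. Every remaining term contains a derivative of $W$, and we conclude that
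\begin{equation}
\|{\rm Res}\|_2\le C\ep^{11/2}+\frac{C\ep^{9/2}}{(1+\ep t)^2},\qquad
\int_0^{\tau_*/\ep^3}\|{\rm Res}\|_2\,dt\le C\ep^{5/2}.
\label{res}
\end{equation}
The derivative terms in $y_a$ have norm $O(\ep^3\ep^{-1/2})$, and $\ep^4B_\pm$ has norm $O(\ep^4\ep^{-1}\ep^{-1/2})$. Hence the state $y_a$ itself has ${\rm dist}\le C\ep^{5/2}$. This also shows that admissible initial data exist.

\emph{(iv) Stability.} Write the exact solution as $y=y_a+\delta$, so that $\|\delta(0)\|_2\le C\ep^{5/2}$. The relative energy is
\[
\mathcal R=E(y)-E(y_a)-E'(y_a)\delta=\int_0^1(1-\sigma)\,E''(y_a+\sigma\delta)[\delta,\delta]\,d\sigma .
\]
By Eqs.~(\ref{stab}) and (\ref{holder}), it is bounded above and below by positive multiples of $\|\delta\|_2^2$ as long as $\|\delta\|_2\le\ep^2$. Differentiation gives $\dot{\mathcal R}=[E'(y)-E'(y_a)]f(y)-E''(y_a)[\dot y_a,\delta]$. Energy conservation is the identity $E'f=0$. Using it at $y$ and at $y_a$, together with its derivative at $y_a$, we obtain
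\begin{equation}
\dot{\mathcal R}=-E'(y_a)\big[f(y)-f(y_a)-f'(y_a)\delta\big]-E''(y_a)[{\rm Res},\delta].
\label{rel}
\end{equation}
The total energy of $y_a$ may be infinite, but this does no harm. For trace-class $\delta$, the identity used here relates traces that each contain $\delta$. It therefore survives when we truncate $y_a$ to a finite region and remove the truncation. It extends to Hilbert--Schmidt $\delta$ by continuity, since $\|f(y_a)\|_2$ is finite.

By Eq.~(\ref{holder}), the bracket in Eq.~(\ref{rel}) has trace norm at most $C\|\delta\|_2^2$. Since $E'(y_a)=O(\ep^2)$, this alone would allow growth at the rate $\ep^2$, which is too fast. We gain one power of $\ep$ in each sector. In the $z$ sector, the leading term of the gradient expansion of $E'_z(y_a)$ vanishes by Eq.~(\ref{thermo}), so $\|E_z'(y_a)\|_\infty\le C\ep^3$. In the $w$ sector, the bracket is $-\nabla$ of the corresponding remainder of $\mathcal J$. We sum by parts and use $\|\nabla E_w'(y_a)\|_\infty\le C\ep^3$. Altogether,
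\[
\dot{\mathcal R}\le C\ep^3\mathcal R+C\|{\rm Res}\|_2\sqrt{\mathcal R}.
\]
Gronwall's inequality and Eq.~(\ref{res}) give $\|\delta\|_2\le C\ep^{5/2}$. For small $\ep$ this is less than $\ep^2$, so the estimate continues up to $t=\tau_*\ep^{-3}$. The maps between $y$ and $(\tG,v)$ are Lipschitz in $\|\cdot\|_2$, and Theorem 1 follows. $\square$

The proof uses only static stability. It holds even when the front moves faster than the pair-breaking velocity.

To describe a collision, take $A_+=A_-=A$, with a smooth initial profile that equals $0$ for $\xi<-1$ and $-1$ for $\xi>1$. This gives two half-infinite clouds of equal density, with velocities $\pm u=\pm\ep^2$. The gas between the outgoing fronts is at rest and has sound speed $c$. Suppose that $b>0$ and $\lambda\ne0$. The KdV equation implies
\[
\frac{d}{d\tau}\int A(A+1)\,d\xi=\frac b6 .
\]
The integrand is negative for $-1<A<0$. So the front cannot settle to a fixed shape, and it must overshoot its limiting values.

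Its long-time form is known rigorously \cite{EPT}. For such step data, the KdV solution equals the modulated cnoidal wave of Ref.~\cite{GP} up to $O(1/\tau)$, uniformly on closed subsectors of the oscillation zone. The peak-to-peak amplitude grows from zero at one edge to twice the step at the other. Taking first $\ep$ small and then $\tau$ large, we find that the right-moving QSW of the TDSLDA fills the region
\begin{equation}
\begin{aligned}
c-2bu&<x/t<c-\tfrac13bu &&(\lambda<0),\\
c-\tfrac23bu&<x/t<c+bu &&(\lambda>0).
\end{aligned}
\label{edges}
\end{equation}
For $\lambda<0$ the largest oscillations are bright solitons at the front. For $\lambda>0$ they are gray solitons at the rear. In both cases the zone widens at the rate $5bu/3$, as modulation theory predicts for model fluids \cite{Hoefer14}.

A viscous shock would keep a fixed width, move at $c-bu/2$ and release the heat $Dbu^3t/6=Db\tau\ep^3/6$. In the TDSLDA the energy $\mathcal R$ of all excitations outside the approximate solution, broken pairs included, is only $O(\ep^5)$. This is the precise sense in which the QSW has no dissipation.

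Theorem 1 also covers solitons. Two KdV solitons that move in opposite directions carry opposite phase jumps of order $\ep$, and they pass through each other unchanged, up to a relative error $O(\ep)$ in norm. None of these structures is a DW. The magnitude of $\Psi_x$ stays within $O(\ep^2)$ of its ground-state value, and its phase changes by $O(\ep^2)$ per link. For localized data, $A_\pm(+\infty,0)=0$, no DW appears at any later time either, because energy conservation and Eq.~(\ref{stab}) keep $\|y\|_2=O(\ep^{3/2})$ forever.

Independent clouds behave differently. We say that there is a DW on the link $(x,x+1)$ if zero lies on the segment from $\Psi_x$ to $\Psi_{x+1}$. The phase then jumps by exactly $\pi$, or the order parameter vanishes. Let $\Gamma_L$ and $\Gamma_R$ be arbitrary states on $x\le0$ and $x>0$, and start from
\[
\Gamma_\theta=\Gamma_L\oplus e^{i\theta\sigma_3/2}\,\Gamma_R\,e^{-i\theta\sigma_3/2}.
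\]
We allow any bounded time-dependent external potential, such as a barrier that is removed. Since the density may now vanish, we take $F$ to be twice continuously differentiable on its whole range. For the TDSLDA this means smoothing $F$ near $n=0$.

\emph{Theorem 2.} Fix $t\ge0$, and suppose that the distant gas is still superfluid, $\liminf_{|x|\to\infty}|\Psi_x(t)|>0$, for $\theta=0$. Then there is a relative phase $\theta$ for which a DW is present at time $t$.

The proof is a winding argument of the kind introduced by Kibble \cite{Kibble}. The Hamiltonian is bounded and of finite range, so its propagator $\mathcal U$ obeys $|\mathcal U(x,x')|\le C_te^{-2|x-x'|}$ up to time $t$. Let $D_x$ be the norm of the difference between the on-site blocks of $\Gamma$ in slice $x$ for the phases $\theta$ and $0$. The two initial states differ only for $x>0$, and the two Hamiltonians differ by at most $CD_x$ in slice $x$. Duhamel's formula, applied to $\Gamma(t)=\mathcal U\,\Gamma(0)\,\mathcal U^\dagger$, gives
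\[
D_x(t)\le C_t\Big[e^{x}+\int_0^tdt'\sum_{x'}e^{-2|x-x'|}D_{x'}(t')\Big].
\]
Since $D_x$ is bounded, iteration yields $D_x\le C_t'e^x$, uniformly in $\theta$. After a global phase rotation the same argument applies on the right. Hence $\Psi_x(\theta)-\Psi_x(0)\to0$ as $x\to-\infty$, and $\Psi_x(\theta)-e^{i\theta}\Psi_x(0)\to0$ as $x\to+\infty$.

Each $\Psi_x(\theta)$ is continuous and $2\pi$-periodic in $\theta$. This loop winds zero times around the origin far to the left, and once far to the right. If no DW existed for any $\theta$, linear interpolation between neighboring slices would deform one loop into the other without crossing the origin. This is impossible. $\square$

Theorem 2 needs no weak collision, no symmetry between the clouds and no stability assumption. It shows that no way of merging the clouds, however slow, removes DWs for all relative phases.

We now verify Eq.~(\ref{stab}) for $F=-g|\nu|^2+F_1(n)$, with $g>0$ and $F_1''\ge0$, for any $x$-independent solution with $\Delta_0>0$. We assume that $h$ couples nearest neighbors and that the cross section is connected. The argument rests on positivity, in the spirit of Ref.~\cite{BLS}. Let $\Lambda=\Lambda_1+i\Lambda_2=-g\,\delta\nu$ be the change of the pairing field produced by $o$, and let $V_\Lambda$ be the corresponding change of $H$. Let $o_\Lambda$ be the static response, $\{|H_0|,o_\Lambda\}=-PV_\Lambda$. Dropping the nonnegative $F_1''$ term and completing the square, we have
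\[
E^{(2)}\ge\Tr|H_0|(o-o_\Lambda)^2+\frac{\|\Lambda\|_2^2}g+\frac12\int\frac{d\omega}{2\pi}\Tr\big[(H_0-i\omega)^{-1}V_\Lambda\big]^2 .
\]
Since $H_0$ is real and anticommutes with $\sigma_2$,
\[
(H_0-i\omega)^{-1}=\begin{pmatrix}G_1&G_2\\G_2^*&-G_1^*\end{pmatrix},\qquad G_1^T=G_1,\qquad G_2^T=G_2^* .
\]
Put $M_k({\bf r},{\bf r}')=\int|G_k({\bf r},{\bf r}')|^2d\omega/2\pi\ge0$ and $M=M_1+M_2$. The last two terms above equal
\[
\langle\Lambda_1,(g^{-1}-M_1+M_2)\Lambda_1\rangle+\langle\Lambda_2,(g^{-1}-M)\Lambda_2\rangle .
\]
Invariance under a global phase rotation gives $M\Delta_0=\Delta_0/g$. The second form is therefore
\[
\frac12\sum_{{\bf r},{\bf r}'}M({\bf r},{\bf r}')\,\Delta_0({\bf r})\Delta_0({\bf r}')
\Big[\frac{\Lambda_2}{\Delta_0}({\bf r})-\frac{\Lambda_2}{\Delta_0}({\bf r}')\Big]^2\ge0 .
\]
Applying this inequality to $|\Lambda_1|$ shows that the first form is at least $2\sum_{\bf r}M_2({\bf r},{\bf r})\Lambda_1({\bf r})^2$.

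Now $M_2({\bf r},{\bf r})>0$, because $\nu_0\neq0$. Also $M_1({\bf r},{\bf r}')>0$ whenever $h({\bf r},{\bf r}')\ne0$, as the expansion of $G_1$ at large $\omega$ shows. The linearized phase $2\phi_x$ is a weighted mean of $\Lambda_2/\Delta_0$ over the cross section. Hence $E^{(2)}$ bounds a positive multiple of
\[
\|o-o_\Lambda\|_2^2+\|\Lambda-2i\phi\Delta_0\|_2^2+\|v\|_2^2 .
\]
Finally, $i[\phi\sigma_3,\Gamma_0]$ is the static response to $i[\phi\sigma_3,H_0]$, which differs from $V_{2i\phi\Delta_0}$ by $O(\|v\|_2)$. So $E^{(2)}$ also controls $\delta\tG=o-i[\phi\sigma_3,\Gamma_0]$, which proves Eq.~(\ref{stab}). Theorem 1 thus holds for the BdG equations at any coupling, unitarity included.

The coefficients for the UFG can be estimated in the Thomas--Fermi approximation; these estimates are not part of the theorems. Let $d$ transverse directions be harmonically confined, so that $d=1$ in Ref.~\cite{BLR} and $d=2$ in Ref.~\cite{Joseph}. Then $D=N$, and the internal energy scales as $N^{(5+d)/(3+d)}$. A passing wave dilates the cross section, whose radius is $R_\perp\propto N^{1/(3+d)}$. This multiplies the inertia by $1+q^2\langle r_\perp^2\rangle/(3+d)^2$, where $\langle r_\perp^2\rangle=dR_\perp^2/(5+d)$. Therefore
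\[
b=\frac{4+d}{3+d},\qquad \lambda=-\frac{d\,cR_\perp^2}{2(5+d)(3+d)^2}.
\]
This concavity of the trapped phonon branch is known \cite{Crepin}, and its connection with bright solitons was noted for bosons in Ref.~\cite{KS}. It places both geometries in the first case of Eq.~(\ref{edges}). A weak QSW should then be led by a density peak of twice the step height, with width $(6|\lambda|/bu)^{1/2}$, which is $R_\perp(c/35u)^{1/2}$ in a cigar. The orientation is opposite to that of one-dimensional models whose only dispersion is quantum pressure \cite{LH}.

The results have limits. The collisions of Refs.~\cite{Joseph,BLR} were strong, with $u$ comparable to $c$, and only Theorem 2 applies to them. It does not count the walls or describe their collisions, which need not be elastic \cite{Scott}. The constants in Theorem 1 depend on the lattice spacing, and we have not taken the continuum limit. For the fitted TDSLDA parameters, whose mean field is attractive, Eq.~(\ref{stab}) remains a hypothesis on the ground state.

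In summary, the dissipationless shock waves found numerically in colliding Fermi superfluids follow rigorously from the lattice TDSLDA equations when the collision is weak and the ground state is stable. Their edge speeds, amplitude and orientation are set by the equation of state and the phonon curvature, and pair breaking is negligible while they form. Their ripples are shallow solitons and never DWs. Walls require a disturbance of finite size, and the relative phase of two independent clouds always supplies one for some value of that phase.

\end{document}
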